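\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Qb}{\bar{\mathbb{Q}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\hh}{\widehat{h}}

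\begin{document}
\title[Isogeny orbits and curves]{A Short Proof of Dill's Theorem on Isogeny Orbits and Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a non-isotrivial abelian scheme over a curve and a finite-rank subgroup of a fixed abelian variety, all over the algebraic numbers. Dill determined which curves in the abelian scheme can meet the enlarged isogeny orbit of this subgroup infinitely often. We give a short proof of his theorem, in every codimension. Like the original, it counts points. It needs no reduction theory, no degree bounds for abelian subvarieties, no definability of theta functions and no Ax-type theorem for mixed Shimura varieties.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Qb$ be the algebraic closure of $\Q$ in $\CC$. Varieties are taken over $\Qb$ and identified with their $\Qb$-points unless another field is named. Let $\pi:\cA\to\cS$ be an abelian scheme of relative dimension $g$ over a smooth irreducible curve with generic point $\xi$. We view $\cA_\xi$ over an algebraic closure $\KK$ of $\Qb(\cS)$ and write $(\cA_\xi^{\KK/\Qb},\Tr)$ for its $\KK/\Qb$-trace. The family is \emph{isotrivial} if $\Tr$ is surjective.

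Let $A_0$ be an abelian variety of dimension $g$, let $\Gamma\subset A_0$ be a subgroup of finite rank and let $0\le k\le g$. The enlarged isogeny orbit of $\Gamma$ is
\[
\cA_\Gamma^{[k]}=\bigcup_{s,\phi,B_0}\phi(\Gamma+B_0).
\]
Here $s$ runs over $\cS$, $\phi$ over the isogenies $A_0\to\cA_s$, and $B_0$ over the abelian subvarieties of $A_0$ of codimension at least $k$. Put $\cA_\Gamma=\cA_\Gamma^{[g]}$.

The Andr\'e--Pink--Zannier conjecture predicts which subvarieties of $\cA$ have a Zariski dense intersection with $\cA_\Gamma$. For $\Gamma$ of rank zero, there are results of Habegger \cite{Hab}, Pila \cite{Pila} and Gao \cite{GaoAPZ}. For curves, Lin and Wang \cite{LW} treated finitely generated $\Gamma$ with $A_0$ simple, and Gao \cite{GaoAPZ} treated rank one with polarized isogenies. Dill then settled the case of curves over $\Qb$ for all $\Gamma$ and all $k$. We reprove his two results \cite[Theorems 1.2 and 1.3]{Dill}.

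\begin{thm}[Dill]\label{thm:A}
Let $\cA\to\cS$ be non-isotrivial, and let $\cC\subset\cA$ be a closed irreducible curve with $\pi(\cC)=\cS$ that contains infinitely many points of $\cA_\Gamma^{[k]}$. Then there is an irreducible subvariety $\cW\supset\cC$ of codimension at least $k$ in $\cA$ such that each irreducible component of $\cW_\xi$ over $\KK$ has the form $p+B$, with $B\subset\cA_\xi$ an abelian subvariety and
\[
p\in(\cA_\xi)_{\tors}+\Tr\bigl(\cA_\xi^{\KK/\Qb}(\Qb)\bigr).
\]
\end{thm}

\begin{thm}[Dill]\label{thm:B}
Let $\cA\to\cS$ be non-isotrivial, and let $\cC\subset\cA$ be a closed irreducible curve that contains infinitely many points of $\cA_\Gamma$. Then either $\cC$ is a coset of an abelian subvariety of a fiber through a point of $\cA_\Gamma$, or $\cC_\xi\subset(\cA_\xi)_{\tors}+\Tr\bigl(\cA_\xi^{\KK/\Qb}(\Qb)\bigr)$.
\end{thm}

Theorem \ref{thm:B} implies a conjecture of Buium and Poonen \cite[Corollary 1.4]{Dill}, which Baldi \cite{Baldi} proved independently. These questions belong to the circle of the Zilber--Pink conjecture for mixed Shimura varieties. That conjecture is the subject of the recent preprint \cite{OAI}, which we have not consulted and do not use.

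We keep the Pila--Zannier strategy \cite{PZ}. We also keep from \cite{Dill} the use of the isogeny theorem, of standard height comparisons, of Masser's lower bound for heights and of the Habegger--Pila counting theorem. No statement proved in \cite{Dill} is assumed. The proof becomes simpler in four places.

\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item We replace the isogeny, the division point and the abelian subvariety by one homomorphism $\cA_s\to A_0$ that sends the point of $\cC$ to a point over a fixed number field. Such homomorphisms form a group, and the box principle shows that small ones span it over $\Q$. The bounds for degrees of abelian subvarieties and for denominators of division points in \cite[Section 4]{Dill} are then unnecessary.
\item A Gram determinant shows that $\Hom(\cA_s,A_0)$ has a small basis. This replaces Orr's reduction theorem for endomorphisms \cite[Proposition 4.2]{Orr} and the Siegel reduction in \cite[Section 3]{Dill}.
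\item We work on the base curve, where definability follows from the classical expansions of periods at a puncture. The theta uniformization of the universal family and its definability \cite{PS} are not needed.
\item The counting has to exclude only one linear relation among the coordinates of an abelian logarithm. We do this directly, with the translations in the algebraic monodromy group. The argument uses the Lang--N\'eron theorem and Deligne's results on pure Hodge structures in place of Gao's logarithmic Ax theorem \cite{GaoAx}.
\end{enumerate}

Most of the individual devices have precedents. The closest work in method is Ferrigno's \cite{Fer} on algebraic subgroups of CM fibers. Following Barroero and Capuano \cite{BC}, he counts with a single relation, given by an endomorphism of small Rosati norm; he relies on \cite{PS} and on Gao's theorem. See also \cite{BCGT} for flat subgroup schemes. Geometry of numbers for the Rosati form goes back to Masser and W\"ustholz \cite{MWend}, and small linear relations to Masser \cite{MasLin}. Counting rational representations of isogenies is Orr's method in \cite{Orr}, and discarding conjugates near the punctures is a device of Masser and Zannier \cite{MZ}. Our monodromy argument is a variant of those of Andr\'e \cite{Andre} and Bertrand \cite{Ber}. That a section with a global logarithm is infinitely divisible is well known; see for instance \cite{Tro}.

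Section \ref{sec:prelim} reformulates the problem. Sections \ref{sec:hom} and \ref{sec:galois} contain the arithmetic, Sections \ref{sec:omin} and \ref{sec:def} prepare the counting, and Section \ref{sec:trans} treats monodromy. The theorems are proved in Section \ref{sec:proof}.

\section{Preliminaries and Notation}\label{sec:prelim}

Until the end of the proof of Theorem \ref{thm:A} we assume its hypotheses. Call a point of an abelian variety $X$ over $\KK$ \emph{constant} if it lies in $\Tr(X^{\KK/\Qb}(\Qb))$. The constant points form a divisible group. By the universal property of the trace they are preserved by homomorphisms and, for $X=\cA_\xi$, by $\Gal(\KK/\Qb(\cS))$.

Choose $P\in\cC_\xi(\KK)$. It suffices to prove the following statement.
\begin{equation}\label{eq:goal}
\begin{gathered}
\text{There is a surjective homomorphism $\chi:\cA_\xi\to X$ over $\KK$}\\
\text{such that $\dim X\ge k$ and $\chi(P)$ is constant.}
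\end{gathered}
\end{equation}
Indeed, Poincar\'e reducibility gives $j:X\to\cA_\xi$ with $\chi j=[n]$ for some $n\ge1$. Take a constant point $p$ with $np=j\chi(P)$. Then $\chi(P-p)$ is torsion, so $P\in p+(\cA_\xi)_{\tors}+B$, where $B$ is the identity component of $\ker\chi$. Let $\cW$ be the Zariski closure of the image of $P+B$ in $\cA$. It is irreducible and contains $\cC$. The components of $\cW_\xi$ are the Galois conjugates of $P+B$, so $\cW$ has the required form and codimension.

Statement \eqref{eq:goal} can be checked after a finite extension of $\Qb(\cS)$ and after applying an isogeny to $\cA_\xi$. Removing finitely many points of the base preserves the hypotheses. We may therefore assume that $\cS$ is affine, that $\cA$ is principally polarized, and that $P$ is a section with $P(s)\in\cA_\Gamma^{[k]}$ for infinitely many $s$. Pulling $\Gamma$ back under an isogeny, we may assume that $A_0$ is principally polarized too.

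Fix a finite morphism $f:\cS\to\mathbb{A}^1$. Fix a number field $K$ over which $\cS$, $f$, $\cA$, $P$, $A_0$, the polarizations, all endomorphisms of $A_0$ and a maximal independent subset of $\Gamma$ are defined. Let $\gamma_1,\dots,\gamma_r$ generate $A_0(K)$, and put $d(s)=[K(s):K]$.

Let $\Sigma$ be the set of $s\in\cS$ such that $\cA_s$ is isogenous to $A_0$ and some homomorphism $\alpha:\cA_s\to A_0$ satisfies
\begin{equation}\label{eq:sigma}
\dim\alpha(\cA_s)\ge k\quad\text{and}\quad\alpha(P(s))\in A_0(K).
\end{equation}
This set is stable under $\Gal(\Qb/K)$.

\begin{lem}\label{lem:sigma}
The set $\Sigma$ is infinite.
\end{lem}

\begin{proof}
Let $P(s)\in\phi(\gamma+B_0)$, with $\gamma\in\Gamma$ and $\phi$, $B_0$ as in the definition of $\cA_\Gamma^{[k]}$. Choose an isogeny $\psi:\cA_s\to A_0$ such that $\psi\phi$ is multiplication by an integer. Choose $\theta\in\End(A_0)$ that kills $B_0$ and has image of dimension at least $k$, and choose $N\ge1$ with $N\gamma\in A_0(K)$. Then $\alpha=N\theta\psi$ satisfies \eqref{eq:sigma}.
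\end{proof}

Let $\tilde\cS$ be the universal cover of $\cS(\CC)$. A symplectic basis identifies the first homology of all fibers over $\tilde\cS$ with $\Z^{2g}$. The fiber over $x\in\tilde\cS$ is then
\[
\CC^g/\Omega(x)\Z^{2g},\qquad\Omega=\begin{pmatrix}\tau&E_g\end{pmatrix},
\]
where $E_g$ is the identity matrix and $\tau$ is a holomorphic map to the Siegel upper half space. Since $\cA$ is not isotrivial, $\tau$ is not constant. The section $P$ lifts to a holomorphic map $z:\tilde\cS\to\CC^g$, and we define $b:\tilde\cS\to\R^{2g}$ by $z=\Omega b$. Likewise we write $A_0(\CC)=\CC^g/\Omega_0\Z^{2g}$, and we choose $u_i\in\R^{2g}$ such that $\Omega_0u_i$ represents $\gamma_i$.

Pulling back the Poincar\'e bundles along the graphs of the polarizations gives symmetric line bundles $\mathcal L$ on $\cA$ and $L_0$ on $A_0$. Let $\hh_s$ and $\hh_0$ be the associated N\'eron--Tate heights on $\cA_s$ and $A_0$, and let $h$ be the absolute logarithmic Weil height on $\Qb$.

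For a vector or matrix, $|\cdot|$ is the largest absolute value of an entry. We write $y\ll y'$ if $y\le cy'$ and, as in \cite{Dill}, $y\preceq y'$ if $y\le c\max\{1,y'\}^\kappa$. The positive constants $c$ and $\kappa$ depend only on data fixed once and for all, and never on a varying point.

\section{Height bounds for homomorphisms}\label{sec:hom}

The polarizations make the real homology groups of $A_0$ and of the fibers into Euclidean spaces. Over $x\in\tilde\cS$, the squared length of $v\in\R^{2g}$ is
\begin{equation}\label{eq:length}
\overline{(\Omega(x)v)}^{\,\mathsf T}\,(\Im\tau(x))^{-1}\,\Omega(x)v.
\end{equation}
For $\alpha\in\Hom(\cA_s,A_0)$, the principal polarizations turn the dual of $\alpha$ into a homomorphism $\alpha^\dagger:A_0\to\cA_s$. On real homology it is the adjoint of $\alpha$. Hence
\[
\langle\alpha,\beta\rangle=\tr\bigl(\alpha\beta^\dagger\mid H_1(A_0(\CC),\Z)\bigr)
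\]
is the Hilbert--Schmidt inner product, and its values are integers. We write $\|\cdot\|$ for its norm and use the same notation on $\End(A_0)$.

The map $\alpha$ multiplies lengths by at most $\|\alpha\|$. So the symmetric line bundle $\mathcal L_s^{\otimes(\|\alpha\|^2+1)}\otimes\alpha^*L_0^{-1}$ has a positive definite Hermitian form and is ample. This gives
\begin{equation}\label{eq:NT}
\hh_0(\alpha(p))\le(\|\alpha\|^2+1)\,\hh_s(p)\qquad(p\in\cA_s).
\end{equation}

We use the isogeny theorem \cite{MWiso}, \cite[Th\'eor\`eme 1.4]{GR} in the following form.

\begin{thm}[Masser--W\"ustholz]\label{thm:MW}
If an abelian variety over a finite extension $L$ of $K$ is isogenous to $A_0$ over $\Qb$, then it has an isogeny onto $A_0$ of degree $\preceq[L:K]$.
\end{thm}

\begin{prop}\label{prop:basis}
Let $s\in\Sigma$. Then $\Hom(\cA_s,A_0)$ has a basis whose elements have norm $\preceq d(s)$. It also contains an isogeny of norm $\preceq d(s)$.
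\end{prop}

\begin{proof}
Fix a basis $\theta_1,\dots,\theta_\ell$ of $\End(A_0)$. Let $\psi:\cA_s\to A_0$ be an isogeny of degree $\preceq d(s)$ and put $\eta=\psi\psi^\dagger$, so that $\deg\eta=(\deg\psi)^2$. The $\theta_i\psi$ span a sublattice of finite index in $\Hom(\cA_s,A_0)$, and $\langle\theta_i\psi,\theta_j\psi\rangle=\langle\theta_i\eta,\theta_j\rangle$. Therefore
\[
\det\bigl(\langle\theta_i\psi,\theta_j\psi\rangle\bigr)=[\End(A_0):\End(A_0)\eta]\,\det\bigl(\langle\theta_i,\theta_j\rangle\bigr).
\]
The left ideal $\End(A_0)\eta$ contains the integer $\deg\eta$, so its index is at most $(\deg\eta)^\ell$. Thus $\Hom(\cA_s,A_0)$ has covolume $\preceq d(s)$. By Hermite's inequality it has a basis $\alpha_1,\dots,\alpha_\ell$ with $\prod_i\|\alpha_i\|\preceq d(s)$. Each $\|\alpha_i\|^2$ is a positive integer, so $\|\alpha_i\|\preceq d(s)$.

The determinant of $\sum_iX_i\alpha_i$ on homology is a non-zero polynomial of degree $2g$ in the $X_i$. It is non-zero at some point of $\{0,\dots,2g\}^\ell$, which gives the required isogeny.
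\end{proof}

\section{Galois orbit bounds}\label{sec:galois}

The first lemma is standard, and it is obtained from the same facts in \cite[Section 4]{Dill}.

\begin{lem}\label{lem:height}
For $s\in\Sigma$, both $h(f(s))$ and $\hh_s(P(s))$ are $\ll\log(2d(s))$.
\end{lem}

\begin{proof}
An isogeny of degree $n$ changes the stable Faltings height $h_F$ by at most $\frac12\log n$ \cite[Lemma 5]{Fal}. So Theorem \ref{thm:MW} gives $h_F(\cA_s)\ll\log(2d(s))$. The Weil height of the moduli point of a principally polarized abelian variety of dimension $g$ is $\ll\max\{1,h_F\}$; see \cite[\S3]{Fal} or \cite[Corollary 1.3]{Paz}. The moduli map is non-constant on the curve $\cS$, so $h(f(s))\ll\max\{1,h_F(\cA_s)\}$. Finally, a fixed section satisfies $\hh_s(P(s))\ll1+h(f(s))$ by \cite[Theorem A]{Sil}.
\end{proof}

\begin{thm}[Masser {\cite[p.~154]{MasSmall}}]\label{thm:masser}
Let $y\in A_0$. If $y$ is torsion, its order is $\preceq[K(y):K]$. Otherwise $\hh_0(y)^{-1}\preceq[K(y):K]$.
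\end{thm}

\begin{prop}\label{prop:relations}
Let $s\in\Sigma$. The group
\[
\Lambda_s=\Bigl\{(\alpha,n)\in\Hom(\cA_s,A_0)\times\Z^r;\ \alpha(P(s))=\sum_{i=1}^rn_i\gamma_i\Bigr\}
\]
is spanned over $\Q$ by those of its elements that satisfy $\|\alpha\|,|n|\preceq d(s)$.
\end{prop}

\begin{proof}
Let $\alpha_1,\dots,\alpha_\ell$ be the basis from Proposition \ref{prop:basis}. List the points $\alpha_i(P(s))$ and $-\gamma_j$ as $y_1,\dots,y_N$, where $N=\ell+r$. Then $\Lambda_s$ is the group of integer relations among the $y_i$.

The group $\Gal(\Qb/K(s))$ acts on $\Hom(\cA_s,A_0)$ through a finite subgroup of $\GL_\ell(\Z)$, whose order is bounded in terms of $\ell$. So all $y_i$ lie in $A_0(L)$ for a field $L$ with $[L:K]\ll d(s)$. Give $A_0(L)\otimes\R$ the Euclidean norm $\hh_0^{1/2}$. By \eqref{eq:NT}, Lemma \ref{lem:height} and Theorem \ref{thm:masser}, there is an integer $1\le Q\preceq d(s)$ such that every $y_i$ has norm at most $Q$ and every non-torsion point of $A_0(L)$ has norm at least $1/Q$.

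Renumber so that $y_1,\dots,y_\nu$ is a maximal independent subfamily, and let $j>\nu$. Modulo torsion, $y_1,\dots,y_\nu,y_j$ generate a lattice of rank $\nu$. Their $(H+1)^{\nu+1}$ combinations with coefficients in $\{0,\dots,H\}$ lie in the ball of radius $NHQ$. By comparing volumes, this ball contains at most
\[
(1+2NHQ^2)^\nu\le(H+1)^\nu(2NQ^2)^\nu
\]
points of the lattice. For $H=(2NQ^2)^\nu$, two of the combinations therefore differ by a torsion point. Its order is $\preceq d(s)$ by Theorem \ref{thm:masser}. Multiplying by that order gives a non-trivial relation among $y_1,\dots,y_\nu,y_j$ with coefficients $\preceq d(s)$, and this relation must involve $y_j$. The $N-\nu$ relations so obtained are independent, and $\Lambda_s$ has rank $N-\nu$.
\end{proof}

\section{o-Minimality}\label{sec:omin}

We identify $\CC$ with $\R^2$. \emph{Definable} refers to the structure $\R_{\mathrm{an},\exp}$, which is o-minimal and has analytic cell decomposition \cite{DM}. We need the following case of \cite[Corollary 7.2]{HP}, a version of the Pila--Wilkie theorem.

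\begin{thm}[Habegger--Pila]\label{thm:count}
For every definable set $Z\subset\R^{n_1}\times\R^{n_2}$ and every $\epsilon>0$ there is $c>0$ such that the following holds for all $T\ge1$. Suppose that for more than $cT^\epsilon$ points $x\in\R^{n_2}$ there is $y\in\Z^{n_1}$ with $|y|\le T$ and $(y,x)\in Z$. Then there is a real analytic path $(0,1)\to Z$ whose first component is semialgebraic and whose second component is non-constant.
\end{thm}

\section{Definability}\label{sec:def}

By a \emph{chart} we mean a semialgebraic set $F\subset\CC$ together with a locally biholomorphic map from a neighborhood of $F$ to $\tilde\cS$. Through this map we regard $\tau$, $z$, $b$ and $f$ as functions on $F$.

\begin{prop}\label{prop:charts}
There are finitely many charts whose images cover $\cS(\CC)$ such that, on each of them, $\tau$ and $b$ are definable and
\[
|\tau|,\ |(\Im\tau)^{-1}|,\ |b|\ \preceq\ |f|.
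\]
\end{prop}

\begin{proof}
Any compact part of $\cS(\CC)$ is covered by finitely many closed coordinate discs, on which the assertions are clear. It remains to cover a punctured neighborhood of each point $s_\infty$ at infinity of the smooth completion of $\cS$. Choose a coordinate $q$ centered at $s_\infty$ with $\{0<|q|<1\}\subset\cS(\CC)$. Put $q=e^{-w}$ and lift the resulting map on the half-plane $\Re w>0$ to $\tilde\cS$. Our chart is
\[
F=\{w;\ \Re w\ge c,\ |\Im w|\le\pi\}
\]
for a large constant $c$. As $f$ has a pole at $s_\infty$, we have $|e^w|\preceq|f|$ on $F$.

Let $\mathcal R$ be the ring of finite sums of terms $e^{-aw}w^j\varphi(e^{-w})$, with $a\in\Q$, $j\in\Z_{\ge0}$ and $\varphi$ holomorphic near $0$. Each element of $\mathcal R$ is definable on $F$ once $c$ is large. Each non-zero element is asymptotic on $F$, as $\Re w\to\infty$, to a non-zero multiple of some $e^{-aw}w^j$.

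Fix a basis over $\Qb(\cS)$ of the invariant differentials on the generic fiber, and let $\Pi=\begin{pmatrix}\Pi_1&\Pi_2\end{pmatrix}=\Pi_2\Omega$ be its period matrix. The Gauss--Manin connection has regular singularities and quasi-unipotent local monodromy \cite[Theorem 14.1]{Katz}, so the entries of $\Pi$ lie in $\mathcal R$.

The entries of $\Pi b$ lie in $\mathcal R$ as well. Indeed, some multiple $NP$ with $N\ge1$ extends over $s_\infty$ to a section of the identity component of the N\'eron model. The fiberwise exponential map of that smooth group scheme is surjective and locally biholomorphic. So $NP$ has a logarithm that is holomorphic near $s_\infty$. Its coordinates with respect to our differentials are meromorphic in $q$, and they differ from $N\Pi b$ by $\Pi m$ for a fixed $m\in\Z^{2g}$.

It follows that $\tau=\Pi_2^{-1}\Pi_1$ and $z=\Pi_2^{-1}\Pi b$ are definable on $F$, and that $|\tau|,|z|\preceq|e^w|$. For real $v\ne0$, the function $v^{\mathsf T}(\Im\tau)v$ is positive and harmonic on the half-plane. Harnack's inequality gives
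\[
v^{\mathsf T}(\Im\tau(w))v\gg\frac{v^{\mathsf T}(\Im\tau(1))v}{\Re w}\qquad(w\in F),
\]
uniformly in $v$. Hence $|(\Im\tau)^{-1}|\ll\Re w$. Finally, the two halves of $b$ are $b_1=(\Im\tau)^{-1}\Im z$ and $b_2=z-\tau b_1$.
\end{proof}

\section{Functional transcendence}\label{sec:trans}

Let $J(x)$ be the complex structure on $\R^{2g}$ defined by $\Omega(x)J(x)=\sqrt{-1}\,\Omega(x)$. Its $(-\sqrt{-1})$-eigenspace is $\ker\Omega(x)\subset\CC^{2g}$. Let $\Delta$ be the deck group of $\tilde\cS$ and $\rho:\Delta\to\GL_{2g}(\Z)$ the monodromy representation. For $\delta\in\Delta$ we have
\begin{equation}\label{eq:equiv}
J(\delta x)=\rho(\delta)J(x)\rho(\delta)^{-1},\qquad b(\delta x)=\rho(\delta)b(x)+\mu(\delta),
\end{equation}
with $\mu(\delta)\in\Z^{2g}$. Thus $\Delta$ acts on $\Q^{2g}$ by the affine maps $v\mapsto\rho(\delta)v+\mu(\delta)$. Let $G$ be the Zariski closure over $\Q$ of this group of affine maps. The translations in $G$ form a normal vector subgroup, given by a $\rho(\Delta)$-stable subspace
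\[
V\subset\Q^{2g}.
\]

We use three classical facts from \cite{Del}.
\begin{enumerate}[label=(D\arabic*),leftmargin=*]
\item The representation $\rho$ on $\Q^{2g}$ is semisimple (Th\'eor\`eme 4.2.6).
\item If $e\in\Mat_{2g}(\R)$ commutes with $\rho(\Delta)$, then $J(x)eJ(x)^{-1}$ commutes with $\rho(\Delta)$ and is independent of $x$. This is the theorem of the fixed part (\S4.1), applied to endomorphisms of the homology.
\item A $\rho(\Delta)$-stable subspace of $\Q^{2g}$ whose real span is stable under every $J(x)$ is the homology of an abelian subscheme of $\cA_\CC$ (4.4.3).
\end{enumerate}

The first proposition is the only place where the value of $k$ is used.

\begin{prop}\label{prop:degenerate}
Let $x\in\tilde\cS$ lie over $s\in\cS$, and let $M\in\Mat_{2g}(\Z)$ be the matrix on homology of a homomorphism $\cA_s\to A_0$ whose image has dimension at least $k$. If $MV=0$, then \eqref{eq:goal} holds.
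\end{prop}

\begin{proof}
Let $U$ be the largest $\rho(\Delta)$-stable subspace of $\ker M\subset\Q^{2g}$. It contains $V$ and has codimension at least $2k$. If $R$ is the real algebra spanned by $\rho(\Delta)$, then
\[
U_\R=\{v\in\R^{2g};\ MRv=0\}.
\]
By (D1), $R$ equals its double commutant. So (D2) shows that $J(x)$ normalizes $R$ and that $J(x)^{-1}J(x')\in R$ for all $x'\in\tilde\cS$. Since $J(x)$ preserves the real kernel of $M$, it preserves $U_\R$, and then so does every $J(x')$. By (D3), $U$ is the homology of an abelian subscheme $\cB$. This subscheme is defined over $\Qb$, because an abelian variety acquires no new abelian subvarieties under the regular extension $\CC(\cS)/\Qb(\cS)$ \cite[\S3]{Con}. Let $\bar P$ be the image of $P$ in $\cA/\cB$.

The quotient of $G$ by its translations is the Zariski closure of $\rho(\Delta)$, which is reductive by (D1). It acts on $\Q^{2g}/U$ by affine maps. By complete reducibility this action has a fixed point, say the class of $b_0\in\Q^{2g}$. Then \eqref{eq:equiv} gives
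\[
b(\delta x')-b_0\equiv\rho(\delta)(b(x')-b_0)\pmod{U_\R}\qquad(x'\in\tilde\cS,\ \delta\in\Delta).
\]
Choose $N\ge1$ with $Nb_0\in\Z^{2g}$. For each $n\ge1$, the function $\frac Nn(b-b_0)$ therefore defines a continuous section $P_n$ of $\cA/\cB$ over $\cS(\CC)$ with $nP_n=N\bar P$. Its image is a connected component of the finite \'etale cover $[n]^{-1}(N\bar P)\to\cS$. Hence $P_n$ is algebraic and defined over $\Qb$.

By the Lang--N\'eron theorem \cite[Theorem 2.1]{Con}, the group of sections of $\cA/\cB$ modulo the constant ones is finitely generated. The class of $N\bar P$ is divisible by every $n$, so it is zero. Thus \eqref{eq:goal} holds with $\chi$ equal to $N$ times the quotient map.
\end{proof}

Let $\mathcal M$ be the fraction field of the ring of real analytic functions $(0,1)\to\CC$.

\begin{prop}\label{prop:linear}
Restrict $\tau$, $\Omega$ and $z$ to a non-constant real analytic path $(0,1)\to\tilde\cS$. Let $a\in\Mat_g(\mathcal M)$ be such that the entries of $a$ and of $az$ are algebraic over the subfield $\CC(\tau)\subset\mathcal M$. Then $a\Omega V=0$.
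\end{prop}

\begin{proof}
Let $Y$ be the Zariski closure of $(\tau,z)(\tilde\cS)$ in $\Mat_g(\CC)\times\CC^g$. Send a pair $(\tau',z')$ to the set of solutions $y$ of $\begin{pmatrix}\tau'&E_g\end{pmatrix}y=z'$. This identifies $\Mat_g(\CC)\times\CC^g$ with an open subset of the variety of $g$-dimensional affine subspaces of $\CC^{2g}$. The point $(\tau(x),z(x))$ becomes $b(x)+\ker\Omega(x)$. By \eqref{eq:equiv}, the affine action of $\Delta$ permutes these subspaces, so $G(\CC)$ preserves their Zariski closure. In particular, for $v\in V$ the variety $Y$ is stable under
\[
(\tau',z')\longmapsto\bigl(\tau',\,z'+\lambda\begin{pmatrix}\tau'&E_g\end{pmatrix}v\bigr)\qquad(\lambda\in\CC).
\]

By the identity theorem, the coordinate ring of $Y$ is the subring $\CC[\tau,z]$ of $\mathcal M$. Differentiating at $\lambda=0$ gives a $\CC$-derivation $\partial$ of this ring with $\partial\tau=0$ and $\partial z=\Omega v$. As the characteristic is zero, $\partial$ extends to $\mathcal M$, and the extension kills every element algebraic over $\CC(\tau)$. Hence $0=\partial(az)=a\,\partial z=a\Omega v$.
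\end{proof}

\section{Proof of Theorem \ref{thm:A} and Theorem \ref{thm:B}}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:A}}
Suppose, for a contradiction, that \eqref{eq:goal} fails.

\subsubsection{Many integer points of bounded height}
Lemmas \ref{lem:sigma} and \ref{lem:height} and Northcott's theorem show that $d(s)$ is unbounded on $\Sigma$. Take $s_0\in\Sigma$ with $d=d(s_0)$ large. Its $d$ conjugates $s$ over $K$ lie in $\Sigma$, and
\[
\sum_s\log\max\{1,|f(s)|\}\le[K(s_0):\Q]\,h(f(s_0))\ll d\log(2d).
\]
So at least half of them satisfy $|f(s)|\preceq d$. One of the charts $F$ of Proposition \ref{prop:charts} therefore contains $\gg d$ points $x$ lying over such conjugates.

Consider one such $x$, lying over $s$. By Proposition \ref{prop:degenerate}, a homomorphism as in \eqref{eq:sigma} does not kill $V$ on homology. By Proposition \ref{prop:relations}, there is then a pair $(\alpha,n)\in\Lambda_s$ with $\|\alpha\|,|n|\preceq d$ such that the matrix $M$ of $\alpha$ satisfies $MV\ne0$. Let $\Psi$ be the matrix of an isogeny $\cA_s\to A_0$ of norm $\preceq d$, given by Proposition \ref{prop:basis}. The definition of $\Lambda_s$ shows that
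\[
m=Mb(x)-\sum_in_iu_i\in\Z^{2g}.
\]
By \eqref{eq:length} and Proposition \ref{prop:charts}, the standard basis vectors have length $\preceq d$ over $x$. So the columns of $M$ and $\Psi$ have length $\preceq d$ for the fixed Euclidean structure attached to $A_0$. Since also $|b(x)|\preceq d$, we obtain
\begin{equation}\label{eq:T}
|\Psi|,\ |M|,\ |m|,\ |n|\ \le\ cd^\kappa,
\end{equation}
with $c,\kappa\ge1$ independent of $s_0$ and $x$.

\subsubsection{Counting}
For $M\in\Mat_{2g}(\R)$, let $a(M)$ be the matrix formed by the last $g$ columns of $\Omega_0M$. If $M$ comes from a homomorphism, then $a(M)$ is its analytic representation. Let $Z$ be the set of
\[
\bigl((\Psi,M,m,n),x\bigr)\in\bigl(\Mat_{2g}(\R)^2\times\R^{2g}\times\R^r\bigr)\times F
\]
that satisfy
\begin{gather}
\Omega_0\Psi=a(\Psi)\Omega(x),\qquad\det a(\Psi)\ne0,\label{eq:Z1}\\
\Omega_0M=a(M)\Omega(x),\qquad Mb(x)=m+\sum_in_iu_i,\qquad MV\ne0.\label{eq:Z2}
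\end{gather}
This set is definable and depends only on $F$, for which there are finitely many choices. It contains the $\gg d$ tuples constructed above, and their components $x$ are distinct. By \eqref{eq:T}, Theorem \ref{thm:count} applies with $T=cd^\kappa$ and $\epsilon=1/(2\kappa)$ once $d$ is large. We obtain a real analytic path in $Z$, with parameter $t$, along which $x$ is non-constant and the entries of $\Psi$, $M$, $m$ and $n$ are algebraic over $\CC(t)$.

By \eqref{eq:Z1}, the entries of $\tau$ along the path are algebraic over $\CC(t)$. They are not all constant, since $\tau$ is a non-constant holomorphic map on $\tilde\cS$. Hence $t$ is algebraic over $\CC(\tau)$. So are the entries of $a(M)$ and, by \eqref{eq:Z2}, those of
\[
a(M)z=\Omega_0Mb=\Omega_0\Bigl(m+\sum_in_iu_i\Bigr).
\]
Proposition \ref{prop:linear} now gives $\Omega_0MV=a(M)\Omega V=0$. As $\Omega_0$ is injective on $\R^{2g}$, it follows that $MV=0$. This contradicts \eqref{eq:Z2}, so \eqref{eq:goal} holds and the theorem is proved. \qed

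\subsection{Proof of Theorem \ref{thm:B}}
If $\cC$ lies in no fiber, then $\pi(\cC)=\cS$ because $\pi$ is proper. Theorem \ref{thm:A} with $k=g$ gives $\cW=\cC$, which is the second alternative.

Now let $\cC\subset\cA_s$. Since $\Hom(A_0,\cA_s)$ is finitely generated, $\cA_\Gamma\cap\cA_s$ lies in a subgroup of finite rank. By the Mordell--Lang theorem for curves \cite{Fal,Ray}, an irreducible curve with infinitely many points in such a subgroup is a coset of an abelian subvariety. This is the first alternative. \qed

\begin{thebibliography}{99}

\bibitem{Andre} Y.~Andr\'e, Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part, \emph{Compositio Math.} 82 (1992), 1--24.

\bibitem{Baldi} G.~Baldi, On a conjecture of Buium and Poonen, arXiv:1803.04946.

\bibitem{BC} F.~Barroero and L.~Capuano, Unlikely intersections in families of abelian varieties and the polynomial Pell equation, \emph{Proc. Lond. Math. Soc.} 120 (2020), 192--219.

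\bibitem{BCGT} F.~Barroero, L.~Capuano, T.~Ge and F.~Tropeano, Degeneracy loci and unlikely intersections in abelian schemes, arXiv:2610.06518.

\bibitem{Ber} D.~Bertrand, Th\'eories de Galois diff\'erentielles et transcendance, \emph{Ann. Inst. Fourier} 59 (2009), 2773--2803.

\bibitem{Con} B.~Conrad, Chow's $K/k$-image and $K/k$-trace, and the Lang--N\'eron theorem, \emph{Enseign. Math.} 52 (2006), 37--108.

\bibitem{Del} P.~Deligne, Th\'eorie de Hodge II, \emph{Publ. Math. IH\'ES} 40 (1971), 5--57.

\bibitem{Dill} G.~A.~Dill, Unlikely intersections between isogeny orbits and curves, \emph{J. Eur. Math. Soc.} 23 (2021), 2405--2438; arXiv:1801.05701.

\bibitem{DM} L.~van den Dries and C.~Miller, On the real exponential field with restricted analytic functions, \emph{Israel J. Math.} 85 (1994), 19--56.

\bibitem{Fal} G.~Faltings, Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern, \emph{Invent. Math.} 73 (1983), 349--366.

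\bibitem{Fer} L.~Ferrigno, Unlikely intersections with CM abelian varieties in a family and explicit bounds for canonical heights under endomorphisms, arXiv:2601.05919.

\bibitem{GaoAPZ} Z.~Gao, A special point problem of Andr\'e--Pink--Zannier in the universal family of abelian varieties, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 17 (2017), 231--266.

\bibitem{GaoAx} Z.~Gao, Towards the Andr\'e--Oort conjecture for mixed Shimura varieties: the Ax--Lindemann theorem and lower bounds for Galois orbits of special points, \emph{J. Reine Angew. Math.} 732 (2017), 85--146.

\bibitem{GR} \'E.~Gaudron and G.~R\'emond, Polarisations et isog\'enies, \emph{Duke Math. J.} 163 (2014), 2057--2108.

\bibitem{Hab} P.~Habegger, Special points on fibered powers of elliptic surfaces, \emph{J. Reine Angew. Math.} 685 (2013), 143--179.

\bibitem{HP} P.~Habegger and J.~Pila, O-minimality and certain atypical intersections, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 49 (2016), 813--858.

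\bibitem{Katz} N.~M.~Katz, Nilpotent connections and the monodromy theorem: applications of a result of Turrittin, \emph{Publ. Math. IH\'ES} 39 (1970), 175--232.

\bibitem{LW} Q.~Lin and M.-X.~Wang, Isogeny orbits in a family of abelian varieties, \emph{Acta Arith.} 170 (2015), 161--173.

\bibitem{MasSmall} D.~W.~Masser, Small values of the quadratic part of the N\'eron--Tate height on an abelian variety, \emph{Compositio Math.} 53 (1984), 153--170.

\bibitem{MasLin} D.~W.~Masser, Linear relations on algebraic groups, in \emph{New advances in transcendence theory}, Cambridge Univ. Press, 1988, 248--262.

\bibitem{MWiso} D.~W.~Masser and G.~W\"ustholz, Isogeny estimates for abelian varieties, and finiteness theorems, \emph{Ann. of Math.} 137 (1993), 459--472.

\bibitem{MWend} D.~W.~Masser and G.~W\"ustholz, Endomorphism estimates for abelian varieties, \emph{Math. Z.} 215 (1994), 641--653.

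\bibitem{MZ} D.~W.~Masser and U.~Zannier, Torsion anomalous points and families of elliptic curves, \emph{Amer. J. Math.} 132 (2010), 1677--1691.

\bibitem{OAI} OpenAI, Effective Zilber--Pink for mixed Shimura varieties, preprint, December 2026, \url{https://github.com/openai/math}.

\bibitem{Orr} M.~Orr, Families of abelian varieties with many isogenous fibres, \emph{J. Reine Angew. Math.} 705 (2015), 211--231.

\bibitem{Paz} F.~Pazuki, Theta height and Faltings height, \emph{Bull. Soc. Math. France} 140 (2012), 19--49.

\bibitem{PS} Y.~Peterzil and S.~Starchenko, Definability of restricted theta functions and families of abelian varieties, \emph{Duke Math. J.} 162 (2013), 731--765.

\bibitem{Pila} J.~Pila, Special point problems with elliptic modular surfaces, \emph{Mathematika} 60 (2014), 1--31.

\bibitem{PZ} J.~Pila and U.~Zannier, Rational points in periodic analytic sets and the Manin--Mumford conjecture, \emph{Rend. Lincei Mat. Appl.} 19 (2008), 149--162.

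\bibitem{Ray} M.~Raynaud, Around the Mordell conjecture for function fields and a conjecture of Serge Lang, in \emph{Algebraic geometry (Tokyo/Kyoto, 1982)}, Lecture Notes in Math. 1016, Springer, 1983, 1--19.

\bibitem{Sil} J.~H.~Silverman, Heights and the specialization map for families of abelian varieties, \emph{J. Reine Angew. Math.} 342 (1983), 197--211.

\bibitem{Tro} F.~Tropeano, Monodromy of elliptic logarithms: some topological methods and effective results, arXiv:2402.07741.

\end{thebibliography}
\end{document}
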